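# Exact polaron phases of Ca$_{1-x}$Y$_x$MnO$_3$ type crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve exactly a part of the phase diagram of the double exchange model for electron doped manganites. The electrons hop with amplitude $t$ on the simple cubic lattice, the Hund coupling is infinite, and a superexchange $K$ couples classical spins of unrestricted orientation.

By means of a sum rule and a determinant inequality we obtain the ground state energy for doping $x\le1/7$. Measured from the undoped antiferromagnet, it is $-t^2/8K$ per electron for all $K\ge K_c=t/(4\sqrt6)$, and $12K-\sqrt6\,t$ per electron in an interval $K_1\le K\le K_c$ that does not depend on the size of the sample.

In this interval we find all the ground states. They form a hard core gas of seven-site polarons, with sublattice magnetization $m=1-2x$ and extensive entropy, which becomes incompressible at $x=1/7$. At $K_c$ there is a continuous transition to tilted polarons. For two-state localized spins we also prove that the polaron phase keeps its long range order at low temperature.

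## I. INTRODUCTION

Electrons added to CaMnO$_3$ cannot move through its type G antiferromagnetic order unless they distort it. This conflict between superexchange and the double exchange (DE) of Zener [1] and of Anderson and Hasegawa [2] led de Gennes [3] to propose a uniformly canted state.

Aliaga, Allub and Alascio [4] studied the Ca rich compounds in a mean field approximation on the Bethe lattice. They obtained a canted phase at large $K$. It is separated by a first order transition from an antiferromagnetic "pseudo spin glass", in which some spins are reversed even at zero temperature. Golosov, Norman and Levin [5] found similar unsaturated phases.

Later work showed that uniform canting tends to be unstable against phase separation [6,7] and against spin waves [8]. Periodic "island" phases were found in one and two dimensions [9,10]. For the cubic lattice, Alonso *et al.* [11] constructed the zero temperature phase diagram by comparing textures suggested by Monte Carlo simulations. All their transitions are of first order.

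Two lines of work are closest to ours. Chen and Allen [12] and Meskine *et al.* [13] studied small spin polarons in CaMnO$_3$, among them the seven-site cluster produced by one reversed spin. This cluster is not among the trial states tabulated in [11]. Vallejo *et al.* [14] treated the chain by analytical optimization and Monte Carlo. They found a degenerate gas of three-site polarons that tilt continuously at large $K$, where the energy per electron is $-t^2/8K$.

The three dimensional results just mentioned rest on trial states, approximations or simulations. Here we prove lower bounds that hold for every spin configuration on the cubic lattice, with the Berry phases included, and we show that they are attained at finite doping. This gives the exact energy, an exact transition point and, just below that point, the complete set of ground states. We know of no earlier proof of these statements.

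Section II defines the model and the polaron states. In Section III we derive the bounds and use them to obtain the phases, first at zero and then at finite temperature.

## II. MODEL

Let $\Lambda$ be a finite connected set of sites of the simple cubic lattice, with free boundaries and sublattices I and II. It contains $N=x|\Lambda|$ itinerant electrons. Distances are counted in nearest neighbor steps. We make the following assumptions:

a) Each localized spin is a classical unit vector $\mathbf S_i$, with normalized spinor $z_i\in\mathbb C^2$. We call a configuration of these vectors a texture.

b) There is one itinerant orbital per site, and the Hund coupling is infinite.

c) Disorder, lattice distortions and intersite Coulomb forces are left out.

With the energy of the undoped Néel state as origin, the Hamiltonian is

$$H=-t\sum_{\langle ij\rangle}\big(h_{ij}c_i^\dagger c_j+\text{h.c.}\big)+K\sum_{\langle ij\rangle}(1+\mathbf S_i\cdot\mathbf S_j),\tag{1}$$

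where $t,K>0$. The matrix element $h_{ij}$ equals $\langle z_i|z_j\rangle$ for nearest neighbors and is zero otherwise. This is the model of [11]. The mean field constant of [4] corresponds to our $3K$.

To each bond $b=\langle ij\rangle$ we assign the weight

$$u_b=|h_{ij}|^2=\tfrac12(1+\mathbf S_i\cdot\mathbf S_j),\tag{2}$$

and we write $d_i=\sum_{b\ni i}u_b$.

Let $B$ be the block of $h$ with rows in I and columns in II. Its singular values are $6\ge\lambda_1\ge\lambda_2\ge\dots$, and we continue the list with zeros. The nonzero one-particle levels are $\pm t\lambda_n$. For $N\le|\Lambda|/2$ the lowest energy in a given texture is therefore

$$E_N=2KW-t\sum_{n\le N}\lambda_n,\qquad W=\sum_bu_b=\sum_n\lambda_n^2.\tag{3}$$

Larger $N$ follow from $E_N=E_{|\Lambda|-N}$.

We call a site together with its six neighbors a *star*. A *packing* is a set of sites whose stars lie in $\Lambda$ and are disjoint. Let $N_{\max}$ be the size of the largest packing. The stars centered at the sites with $i_1+2i_2+3i_3\equiv r\pmod 7$ tile the lattice for each $r$ [15]. For a cube of side $L$ this gives $(L-2)^3/7\le N_{\max}\le L^3/7$.

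Start from a Néel state and turn the spins of a packing through an angle $\alpha$, with arbitrary azimuths. The bonds at the turned spins have $u_b=\sin^2(\alpha/2)$, and all the others have $u_b=0$. Each star has the levels $\pm\sqrt6\,t\sin(\alpha/2)$ and five zero levels. When it holds one electron its energy is

$$12K\sin^2(\alpha/2)-\sqrt6\,t\sin(\alpha/2).\tag{4}$$

For $K\ge K_c=t/(4\sqrt6)$ the minimum of Eq. (4) is $-t^2/8K$, at $\sin(\alpha/2)=K_c/K$. For $K\le K_c$ it is $\mu_0=12K-\sqrt6\,t$, at $\alpha=\pi$.

## III. RESULTS AND DISCUSSION

*Sum rule.* Both terms of Eq. (3) are fixed by the spectrum. For $a>0$ define

$$D_a=\sum_{n\le N}(\lambda_n-a)^2+\sum_{n>N}\lambda_n^2,\qquad R_a=h^3-a^2h,\tag{5}$$

and drop the subscript when $a=\sqrt6$. Completing the square gives

$$E_N=-\frac{Nt^2}{8K}+2KD_{t/4K}.\tag{6}$$

This use of the second moment is in the spirit of McClelland's bound [16] and of the treatment of the Peierls chain by Kennedy and Lieb [17]. Since $t=4\sqrt6K_c$, Eq. (3) can also be written as

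$$E_N-N\mu_0=2K_cD-2(K_c-K)(W-6N).\tag{7}$$

For $\lambda\le6$ and $a\le\sqrt6$, both $\lambda^2(\lambda+a)^2$ and $(\lambda^2-a^2)^2$ are less than 2600. Hence

$$\|R_a\|^2\equiv\sum_{k,l}|(R_a)_{kl}|^2=2\sum_n\lambda_n^2(\lambda_n^2-a^2)^2\le5200\,D_a.\tag{8}$$

Equation (6) will settle the region $K\ge K_c$. Below $K_c$ we have to bound $W-6N$ by a multiple of $D$, uniformly in the volume. The difficulty is that Berry phases can flatten a spectrum by interference. We must exclude every texture in which this produces nearly flat levels deeper than those of a star.

*Local structure.* Fix $\delta=10^{-4}$. A bond is *weak* if $u_b<\delta$, *strong* if $u_b>1-\delta$, and *intermediate* otherwise. A *core* is a site with six strong bonds whose neighbors have no other strong bond. The cores of a texture form a packing $\mathcal P$. A strong bond that contains no core is *stray*.

Let $n_s$ be the number of stray bonds, and let $W_0$ be the total weight of the weak and intermediate bonds. The departure of the texture from perfect polarons is measured by

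$$\Delta=\sum_{i\in\mathcal P}(6-d_i)+{\sum_b}'u_b,\tag{9}$$

where the prime restricts the sum to bonds that contain no core.

We first bound $n_s$. Call a site $k$ *marked* if it belongs to an intermediate bond, or if $|R_{kl}|\ge1/2$ for some $l$. We claim that every stray bond has an end within distance 3 of a marked site.

Let $A$ be the adjacency matrix of the strong bonds, and let $\nu_i$ be the number of strong bonds at $i$. Take a strong bond $\langle ij\rangle$ with $\nu_i\ge\nu_j$, and suppose that no site within distance 3 of $i$ is marked. We shall show that $i$ is a core.

Let $k$ be $i$ or one of its neighbors. With $P_p=|z_p\rangle\langle z_p|$, the element $(h^3)_{kl}$ is the sum of $\langle z_k|P_pP_q|z_l\rangle$ over the walks $k,p,q,l$. There are at most 15 such walks, and none uses an intermediate bond. A walk with a weak bond contributes at most $\sqrt\delta$ in modulus. For a walk of strong bonds, the identity $1-P_pP_q=(1-P_p)+P_p(1-P_q)$ shows that the contribution differs from $\langle z_k|z_l\rangle$ by at most $2\sqrt\delta$. Also, $h_{kl}$ differs from $A_{kl}\langle z_k|z_l\rangle$ by at most $\sqrt\delta$. Therefore

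$$\big|R_{kl}-(A^3-6A)_{kl}\langle z_k|z_l\rangle\big|\le36\sqrt\delta=0.36.\tag{10}$$

If the integer $(A^3-6A)_{kl}$ is nonzero, a walk of three strong bonds joins $k$ to $l$. Then $|\langle z_k|z_l\rangle|\ge(1-\delta)^{3/2}-2\sqrt\delta>0.97$, and Eq. (10) makes $k$ a marked site. So $(A^3)_{kl}=6A_{kl}$ for these $k$ and all $l$.

Now let $k$ be strongly bonded to $i$, and $l$ strongly bonded to $j$. The walk $k,i,j,l$ gives $(A^3)_{kl}>0$, so that $A_{kl}=1$. Summing over such $k$ and $l$ we obtain $\nu_i\nu_j=(A^3)_{ij}=6$.

The case $(\nu_i,\nu_j)=(3,2)$ requires two sites with three common neighbors, which the cubic lattice does not have. Hence $\nu_i=6$ and $\nu_j=1$. If a neighbor $k$ of $i$ had a strong bond to some $l\ne i$, the walk $j,i,k,l$ would give $A_{jl}=1$, contradicting $\nu_j=1$. Thus $i$ is a core, and the claim is proved.

A ball of radius 3 has 63 sites, so each marked site accounts for at most 378 stray bonds. There are at most $W_0/\delta$ intermediate bonds, and hence at most $2W_0/\delta+4\|R\|^2$ marked sites. We conclude that

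$$n_s\le C_1\big(W_0/\delta+\|R\|^2\big),\qquad C_1=1512.\tag{11}$$

*Determinant bound.* Intermediate bonds can carry large Berry phases, so we next need an estimate that does not depend on phases. For $s>0$ the Cauchy–Binet formula gives

$$\det(1+sB^\dagger B)=\sum_{|X|=|Y|}s^{|X|}\,|\det B_{XY}|^2,\tag{12}$$

where $X$ and $Y$ run over the subsets of I and II.

A matching is a set of disjoint bonds. It is *uniquely restricted* if no other matching covers the same sites, a notion introduced to bound the rank of a matrix from its pattern of zeros [18]. The minor on the sites of such a matching has a single term, and it contributes $\prod_b su_b$ to Eq. (12). Different uniquely restricted matchings give different minors.

Orient every bond from I to II. The bonds then fall into six classes $\mathcal B_e$, one for each unit lattice vector $e$. Each class is a matching, and each core has one bond in each class.

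Every subset $F$ of $\mathcal B_e$ is uniquely restricted. Indeed, the bond vectors of any matching of the same sites must add up to $|F|e$, which forces each of them to equal $e$.

We now enlarge this family. Choose $F\subset\mathcal B_e$ among the bonds that contain no core. Say that a core is *touched* if $F$ covers one of its neighbors. At each touched core, add either nothing or its bond of class $e$. At each untouched core, add either nothing or any one of its six bonds.

Since the stars are disjoint, the result is a matching, and different choices give different matchings. An untouched core that is covered has exactly one covered neighbor, so its bond belongs to every matching of the same sites. Once these bonds are removed, a subset of $\mathcal B_e$ remains. All the matchings constructed are therefore uniquely restricted.

On summing over the choices, an untouched core $i$ gives the factor $1+sd_i$. A touched core gives at least $1+s(1-\delta)\ge(1+sd_i)/7$. Each bond of $F$ touches at most two cores. The sum over $F$ then yields

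$$\det(1+sB^\dagger B)\ge\prod_{i\in\mathcal P}(1+sd_i)\ {\prod_{b\in\mathcal B_e}}'\Big(1+\frac{su_b}{49}\Big).\tag{13}$$

*Main inequality.* To combine Eqs. (11) and (13), fix the absolute constants $\eta$, $\ell$ and $s$ by

$$\eta=\frac{\delta^2}{8C_1},\qquad \ell=\ln(1+6s)=\frac7\eta.\tag{14}$$

We add the logarithms of Eq. (13) for the six classes and divide by $\ell$:

$$\Phi\equiv\frac6\ell\sum_n\ln(1+s\lambda_n^2)\ge\frac6\ell\sum_{i\in\mathcal P}\ln(1+sd_i)+{\sum_b}'\varphi(u_b),\tag{15}$$

where $\varphi(u)=\ell^{-1}\ln(1+su/49)$. The terms on the right are of three kinds:

a) At a core, $\ell-\ln(1+sd_i)\le(6-d_i)/d_i$ and $\ell d_i\ge12$. Its term is thus at least $d_i+(6-d_i)/2$.

b) For $u\ge1/2$ we have $1+su/49\ge(1+6s)/588$. Since $\ln588<7$, this gives $\varphi(u)\ge1-\eta$. A stray bond thus contributes at least $u_b-\eta$.

c) For $u\le1-\delta$, concavity and b) give $\varphi(u)\ge u(1-\eta)/(1-\delta)\ge(1+\delta/2)u$.

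Equations (8), (11) and (14) imply $2\eta n_s\le\delta W_0/4+D$. Moreover, $\Delta\le\sum_{i\in\mathcal P}(6-d_i)+W_0+n_s$. Hence

$$\Phi\ge W+\frac12\sum_{i\in\mathcal P}(6-d_i)+\frac\delta2W_0-\eta n_s\ge W+\eta\Delta-D.\tag{16}$$

For an upper bound on $\Phi$, consider the concave function $(6/\ell)\ln(1+sy)$. We use its tangent at $y=6$ for $n\le N$, and its tangent at $y=0$ for $n>N$. With $\kappa=6s/[\ell(1+6s)]<1/2$, this gives

$$\Phi\le6N+\kappa(W-6N)+\frac{6s}{\ell}D.\tag{17}$$

We combine Eqs. (16) and (17), divide by $1-\kappa$, and use $2(1+6s/\ell)\le s$. The result is

$$\boxed{\,W-6N+\eta\Delta\le sD\,}\tag{18}$$

for every $\Lambda$, every $N$ and every texture.

*Cases without interference.* The constant $s$ is enormous. A much better constant is available in two settings close to those of [4]: arbitrary textures on a finite piece of the Bethe lattice of coordination six, and two-state spins $\mathbf S_i=\pm\mathbf n$ on the cubic lattice. Write $y_n=\lambda_n^2$. We show that

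$$\sum_ny_n(y_n-6)^2\ge g\sum_ny_n(y_n-6),\tag{19}$$

with $g=5$ in the first setting and $g=3$ in the second.

For a bond $b=\langle ij\rangle$ with $u_b>0$, put $R_{ij}=h_{ij}r_b$, $\xi=d_i-u_b$ and $\xi'=d_j-u_b$. Then $0\le\xi,\xi'\le5$. The left side of Eq. (19) is $\|R\|^2/2$, and the sum on the right is $\sum_bu_br_b$.

a) On a tree, $r_b=\xi+\xi'+u_b-6$. Sites at distance 3 are joined by a single path, so $\|R\|^2/2\ge\sum_bu_b\xi\xi'$. From $(5-\xi)(5-\xi')\ge0$ we get $\xi\xi'\ge5r_b$, which proves Eq. (19).

b) For two-state spins we may take $h=A$. Let $k\le\min(\xi,\xi')$ be the number of fully aligned plaquettes through $b$, so that $r_b=\xi+\xi'+k-5$. The bond $b$ is the middle of $\xi\xi'-k$ paths whose ends are at distance 3. Since $R$ has integer entries, $\|R\|^2/2\ge\sum_bu_b(r_b^2+\xi\xi'-k)$. The bracket is clearly at least $3r_b$ if $r_b\le0$, if $r_b\ge3$, or if $\xi\xi'-k\ge2$. These cases are exhaustive: $\xi\xi'-k\le1$ requires either $\xi\xi'=0$ or $\xi+\xi'\le3$, and then $r_b\le0$.

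Equation (19) says that $\sum_nf(y_n)\ge0$ for $f(y)=y(y-6)(y-6-g)/(6g)$. We add this sum to $W-6N$. For $n\le N$ we use $y-6+f(y)=(y-6)^2(y-g)/(6g)$, and for $n>N$ we use $y+f(y)=y[1+(y-6)(y-6-g)/(6g)]$. We have $y\le20$ on the tree, by the usual bound $\|h\|_{\rm op}\le2\sqrt5$, and $y\le36$ on the cubic lattice. Comparison with Eq. (5), term by term, gives

$$W-6N\le C_0D,\qquad C_0=24\ \text{(Bethe lattice)},\qquad C_0=131\ \text{(two-state spins)}.\tag{20}$$

*Zero temperature.* We return to arbitrary textures on the cubic lattice and set $K_1=K_c[1-1/(2s)]$. In a) and b) we take $N\le N_{\max}$, which for a large cube means $x\le1/7$.

**a) Tilted polarons.** *For every $K\ge K_c$ the ground state energy is*

$$E=-Nt^2/8K.\tag{21}$$

*The ground state textures are exactly those with $h^3=(t/4K)^2h$ and $\operatorname{rank}B=N$. They include all packings of $N$ spins turned through the angle given by $\sin(\alpha/2)=K_c/K$.*

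This follows from Eqs. (4) and (6), since the stated condition is equivalent to $D_{t/4K}=0$.

**b) Reversed-spin polarons.** *For $K_1\le K\le K_c$ the ground state energy is*

$$E=N(12K-\sqrt6\,t).\tag{22}$$

*The ground state textures are exactly the Néel states in which the spins of a packing of $N$ sites are reversed. Moreover, for every texture and every $N\le|\Lambda|/2$,*

$$E_N-N\mu_0\ge\eta\,(K_c-K)\Big(\Delta+\big|N-|\mathcal P|\big|\Big).\tag{23}$$

To prove this, put $\epsilon=K_c-K$ and $G=sD-(W-6N)$. Equation (18) gives $G\ge\eta\Delta\ge0$. Since $2s\epsilon\le K_c$, Eq. (7) gives

$$E_N-N\mu_0\ge K_cD+2\epsilon G\ge2\epsilon(sD+G).\tag{24}$$

Thus $E_N\ge N\mu_0$, and the packings attain this value by Eq. (4).

Conversely, equality requires $D=0$. Then $W=6N$, and Eq. (18) gives $\Delta=0$. All bonds at the cores are therefore parallel, all other bonds are antiparallel, and $|\mathcal P|=N$. Reversing the cores makes every bond antiparallel, which on a connected $\Lambda$ is a Néel state.

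Finally, $|W-6|\mathcal P||\le\Delta$ and $|W-6N|\le sD+G$. Hence $\Delta+|N-|\mathcal P||\le2(sD+G)/\eta$, and Eq. (23) follows from Eq. (24).

By Eqs. (7) and (20), the same energy and the same ground states are obtained for $\frac{23}{24}K_c<K\le K_c$ on the Bethe lattice, and for $\frac{130}{131}K_c<K\le K_c$ with two-state spins. On the tree, $D=0$ forbids paths of three bonds of nonzero weight. Each cluster of such bonds then has a common center, and its total weight $\lambda^2=6$ requires six parallel bonds.

**c) Polaron crystal.** *For $K_1\le K<K_c$ the chemical potential jumps at $x=1/7$.*

Indeed, $|\mathcal P|\le|\Lambda|/7$. By Eq. (23) the energy per site for $1/7<x\le1/2$ is at least $x\mu_0+\eta(K_c-K)(x-1/7)$. For $x\le1/7$ it equals $x\mu_0$ in the limit of a large cube.

**d) Higher doping.** *In a cube of side $L$, Eq. (21) holds up to $O(L^2)$ in each of the following ranges:*

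| $x$ at most | $1/6$ | $1/4$ | $1/3$ | $1/2$ |
|---|---|---|---|---|
| $K/t$ at least | $1/(4\sqrt5)$ | $1/8$ | $1/(4\sqrt2)$ | $1/4$ |

The lower bound is Eq. (6), so we only need textures that attain it. In a Néel state, rotate all the spins of a set $Q$ through $\alpha$ about a common axis perpendicular to them. Take $Q$ to be defined by $i_1+3i_2+5i_3\equiv0,1\pmod{12}$, by $i_1\equiv0\pmod3$, or by $i_1\equiv0,1\pmod4$. Each site outside $Q$ has one neighbor in $Q$. Each site of $Q$ has $\nu=5$, 2 or 1 neighbors outside $Q$, respectively. The lattice splits into clusters of $\nu+1$ sites, each with the single nonzero singular value $\sqrt\nu\sin(\alpha/2)$.

For $x=1/4$, take coplanar spins at angles $\theta_{i_1}+\theta_{i_2}+\pi i_3$, where $\theta_{n+1}-\theta_n$ is alternately $\alpha$ and $\pi$. This gives isolated plaquettes, each with the single nonzero singular value $2\cos(\alpha/2)$. The textures for $x=1/4$, $1/3$ and $1/2$ are tilted versions of the islands of [9–11,14].

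In each case we choose $\alpha$ so that the singular value is $t/4K$. For smaller $x$ we fill a slab of the cube with the pattern and leave the rest in the Néel state. The boundaries affect $O(L^2)$ bonds and electrons, each of which changes $E_N$ by a bounded amount. This proves d).

We can now compare with the mean field diagram of [4]. Phase b) is the exact counterpart of its antiferromagnetic pseudo spin glass. There is one reversed spin per electron, so $m=1-2x$, and the reversed spins are at least three steps apart. Counting the subsets of a largest packing gives a residual entropy per site of at least

$$-x\ln(7x)-(\tfrac17-x)\ln(1-7x).$$

The transition out of this phase at $K_c\simeq0.102\,t$ is continuous. Equations (21) and (22) agree there in value and slope, while $\partial^2E/\partial K^2$ jumps by $-24N/K_c$. Above $K_c$ the tilted packings have $m=1-2x(K_c/K)^2$ along the Néel axis.

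Every ground state in a) and b) satisfies $R_a=0$ with $a=\min(\sqrt6,t/4K)$. The projector on the occupied levels is then $(h^2+ah)/2a^2$, which vanishes beyond distance 2, so the electrons are strictly localized. Between the ends of a straight segment of three bonds, $|(R_a)_{kl}|^2$ is the product $u_bu_{b'}u_{b''}$ of their weights. Every such segment must therefore contain an exactly antiparallel pair. This excludes uniform canting and uniform spirals.

*Finite temperature.* Two consequences of the bounds persist for $T>0$. Below, $c$ and $C$ denote positive constants that do not depend on $T$ or on the volume.

**a) Unrestricted spins.** *For $K\ge K_1$, $N\le N_{\max}$ and $T\le t/2$, the canonical averages satisfy*

$$\Big\langle\sum_{\rm segments}u_bu_{b'}u_{b''}\Big\rangle\le2600\,\langle D_a\rangle\le C|\Lambda|\,\frac Tt\ln\frac tT,\tag{25}$$

*where $a=\min(\sqrt6,t/4K)$.*

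Restrict each spin to within an angle $T/t$ of its direction in a ground state of energy $E$. These textures have normalized measure at least $(cT^2/t^2)^{|\Lambda|}$, and they satisfy $E_N\le E+C|\Lambda|T$. The free energy thus exceeds $E$ by at most $C|\Lambda|T\ln(t/T)$. With the normalized spin measure the entropy is at most $|\Lambda|\ln2$, so a bound of the same form holds for $\langle H\rangle$, and hence for $\langle E_N\rangle\le\langle H\rangle$. Equations (6), (8) and (24) now give Eq. (25).

**b) Two-state spins.** *Let $\mathbf S_i=\pm\mathbf n$, $\frac{130}{131}K_c<K\le K_c$ and $0<x<1/7$. In the grand canonical ensemble with mean density $x$, the staggered magnetization per site of a large cube satisfies*

$$\langle|m|\rangle=1-2x+O(e^{-c/T}),\tag{26}$$

*uniformly in the size of the cube.*

Write the chemical potential as $\mu_0+T\ln\zeta$, with $\zeta$ in a compact subset of $(0,\infty)$. The electrons move only within the clusters connected by parallel bonds. Once they are traced out, the weight of a texture relative to the Néel state is a product over these clusters. From the levels given in Section II, a star has weight $w=\zeta+O(e^{-c/T})$.

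Let $\Gamma$ be any other cluster, with $n\ge1$ bonds. All its bonds are stray. Equations (7), (8), (11) and (20), applied with $\Lambda=\Gamma$, give $E_N-N\mu_0\ge cn$ for $N\le|\Gamma|/2$. The same holds for larger $N$, because $E_N=E_{|\Gamma|-N}$ and $\mu_0<0$. Since $|\Gamma|\le2n$, the weight of $\Gamma$ is at most $q^n$, where $q=(1+\zeta)^2e^{-c/T}$.

We now apply the argument of Peierls [19]. Link two stray bonds if they share a site or a plaquette, and call the resulting components contours. Each plaquette has an even number of parallel bonds, of which a star supplies zero or two. Each contour $\gamma$ therefore meets every plaquette in an even number of bonds, and so it is the boundary of a set of sites of the cube. Call the smaller of this set and its complement the interior of $\gamma$. By the edge isoperimetric inequality for the cube [20], the interior has at most $|\gamma|^{3/2}$ sites.

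Reversing the interior removes the clusters that make up $\gamma$ and changes no other bond. The probability of $\gamma$ is thus at most $q^{|\gamma|}$. At most $C^n$ contours of $n$ bonds pass through a given bond. For small $q$, the mean number of sites on or inside contours is therefore at most $Cq|\Lambda|$.

Reversing all the interiors in turn leaves a Néel state with the cores reversed. Hence $\langle|m|\rangle=1-2\rho+O(q)$, where $\rho=\langle|\mathcal P|\rangle/|\Lambda|$. Up to exponentially small terms, a star holds one electron and a site without parallel bonds holds none. Thus $x=\rho+O(e^{-c/T})$, which gives Eq. (26).

It remains to check that a compact range of $\zeta$ reaches the prescribed $x$. Removing a star shows that $\rho\le w$. If $q\le1<w$, the partition function $Z$, normalized as above, satisfies

$$N_{\max}\ln w\le\ln Z\le\langle|\mathcal P|\rangle\ln w+|\Lambda|\ln2,$$

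so that $\rho\ge N_{\max}/|\Lambda|-\ln2/\ln w$. For small $T$ and large $L$, a fixed small $\zeta$ and a fixed large $\zeta$ therefore give densities on the two sides of $x$. Continuity in $\zeta$ completes the proof.

The interval that we have proved for arbitrary textures on the cubic lattice is extremely narrow, because of the size of $s$, and we have not located its true lower end. The polaron gas does eventually give way. For $x\le1/8$, ferromagnetic $2\times2\times2$ blocks in antiparallel arrangement cost $24K-3t$ per electron, which is lower for $K<(3-\sqrt6)t/12\simeq0.046\,t$. For any $K<K_c$, Eq. (6) shows that the polaron gas achieves at least the fraction $1-(1-K/K_c)^2$ of the true energy gain. This exceeds 95% for $K\ge0.08\,t$. We have not proved long range order at $T>0$ for spins of unrestricted orientation.

In conclusion, we have obtained the exact ground state energy of the cubic DE model with superexchange for $x\le1/7$ and all $K\ge K_1$, and at higher doping for larger $K$. Just below $K_c=t/(4\sqrt6)$, the pseudo spin glass of mean field theory is realized as a hard core gas of seven-site polarons. Above $K_c$ the polarons tilt individually, and no uniformly canted phase appears.
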